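\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}
\renewcommand\theass{\Roman{ass}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dw}{d_{\mathcal W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}

\title{A short proof of the Dey--Terlov\\ Conditional Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dey and Terlov used exchangeable pairs to bound the Wasserstein distance between a conditional law $(W\mid Y=k)$ and the normal law. We obtain their theorem, with smaller constants, by integrating one algebraic identity. The only analytic input is a bound on the error of the trapezoidal rule for the solution of Stein's equation, which we prove in a few lines. This bound does not depend on the dimension. Hence the same proof gives the multivariate theorem, with two coefficients corrected, and its third-moment form needs no smoothing argument and has no logarithmic factor.
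\end{abstract}

\section{Introduction}

A Conditional Central Limit Theorem (CCLT) says that a statistic $W$ remains close to normal when the value of a second statistic $Y$ is prescribed. The event $\{Y=k\}$ typically has vanishing probability, so joint asymptotic normality of $(W,Y)$ does not settle the matter. The purpose of this note is to give a short, self-contained proof of the quantitative CCLT of Dey and Terlov \cite[Theorem 2.4]{DT}, and to do so in all dimensions at once. Numbered references to \cite{DT} are to its arXiv version.

\subsection{Conditional Central Limit Theorem and Stein's method}

Early results, such as those of Holst \cite{Holst} and Bolthausen \cite{Bolt}, rest on characteristic functions. Dey and Terlov brought Stein's exchangeable pairs \cite{Stein} to the problem. Their argument has the following parts.
\begin{enumerate}
\item A third-order Taylor expansion gives a CCLT conditioned on $Y\in\{k-1,k\}$ \cite[Lemma 2.3]{DT}. It uses Stein's bound $\|f''\|_\infty\le2$ for the solution $f$ of his equation.
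\item A second lemma compares the levels $k-1$ and $k$ \cite[Lemma 5.1]{DT}, and the two estimates are added.
\item In dimension $d\ge2$ the analogue of the bound on $f''$ is false (see \cite[Proposition 2.4]{GMS}). So the expansion is redone for smooth test functions, with two different remainder estimates \cite[Lemma 5.2]{DT}.
\item A smoothing lemma built on \cite{CM,FK,Raic} then returns to Lipschitz test functions \cite[Lemma A.1]{DT}. It costs a logarithm or a fourth moment.
\end{enumerate}
The closest later work known to us is by Fang, Liu, Su and Wang \cite[Proposition 2.1]{FLSW}. They prove a streamlined univariate variant, with different error terms and an unspecified constant, which allows asymmetric drifts and larger jumps of $Y$. Their proof keeps the Taylor expansion and the comparison lemma, and applies the latter to several functions.

\subsection{Strategy}

Take $d=1$ and let $f'(w)-wf(w)=h(w)$, where $h$ is a test function with Gaussian mean zero. To a step of the pair that moves $W$ from $w$ to $w+\delta$ and changes $Y$ by $\pm1$, we assign the number
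\[
K_\pm(w,\delta)=\frac{\delta f(w)+\frac12\delta^2f'(w)}{\lambda\psi}\mp\frac{h(w)}{2Q},
\]
with the constants of Section \ref{ssec:ass}. This is a quadratic polynomial in $\delta$, so the assumptions give its mean directly. Up to their remainders, the mean is $h(W)$ over downward steps and $0$ over upward steps. On the other hand, a step from level $k$ to level $k-1$ is as likely as its reversal. The numbers assigned to the two cancel, apart from an increment of $h$ and the error of the trapezoidal rule for $\int_w^{w+\delta}f'$. Hence $\E(h(W)\mid Y=k)$ is small.

There is no intermediate CCLT and no separate comparison of levels, so one identity replaces parts 1 and 2. Moreover, the trapezoidal error is $O(|\delta|^2)$ in every dimension, even though the derivative of $f$ need not be Lipschitz. This removes the need for the bound on $f''$, and with it parts 3 and 4.

Several ingredients are borrowed. Looking at the steps between levels $k-1$ and $k$, and using their probability $Q$ to separate the levels, are ideas of \cite{DT}. The formula for $f$ is due to Barbour \cite{Bar} and G\"otze \cite{Got}. The bound on its first derivative is as in \cite{CM}, the constants $c_j$ below appear in \cite{Raic}, and the inverse drift matrix is used as in \cite{RR}. Bonis \cite{Bonis} and Fang and Koike \cite{FK} used exchangeability to cancel a third-order term, and Bonis treats a step differently according to whether it is shorter or longer than the scale of the Gaussian noise. Lemma \ref{lem}(c) is a pointwise form of these last two ideas.

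\subsection{Assumptions}\label{ssec:ass}

Write $\Delta W=W'-W$ and $\Delta Y=Y'-Y$. Fix numbers $\lambda,Q>0$, an invertible $d\times d$ matrix $\Psi$, and a symmetric positive definite $d\times d$ matrix $\Sigma$.

\begin{ass}\label{a1}
The pair $((W,Y),(W',Y'))$ of random elements of $\R^d\times\R$ is exchangeable, and $\E|W|^2<\infty$.
\end{ass}
\begin{ass}\label{a2}
$\pr(\Delta Y=\pm1\mid W,Y)=Q+R_{0,\pm}$.
\end{ass}
\begin{ass}\label{a3}
$\E(\Delta W\,\1_{\Delta Y=\pm1}\mid W,Y)=-\lambda\bigl(\tfrac12\Psi W+R_{1,\pm}\bigr)$.
\end{ass}
\begin{ass}\label{a4}
$\E(\Delta W\Delta W^T\,\1_{\Delta Y=\pm1}\mid W,Y)=\lambda(\Psi\Sigma+\Gamma_{2,\pm})$.
\end{ass}

In the univariate case we take $\Sigma=1$ and $\Psi=\psi>0$, and write $R_{2,\pm}$ for $\Gamma_{2,\pm}$. In \cite{DT} it is also assumed that $W$ and $Y$ are centered and uncorrelated, that $W$ has covariance $\Sigma$, that $Y$ is lattice valued with $\Delta Y\in\{-1,0,1\}$, and that $Q=\lambda\operatorname{Var}Y$ with $\lambda<1$. We do not need these conditions.

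\subsection{Notations}

\begin{itemize}
\item $Z$ is a standard normal vector in $\R^d$, with density $\varphi_d$, and $G:=\Sigma^{1/2}Z$.
\item $|\cdot|$ is the Euclidean norm. For matrices, $\la\cdot,\cdot\ra$ and $\|\cdot\|_{\rm HS}$ are the Hilbert--Schmidt product and norm. We put $\beta:=\|\Sigma^{-1/2}\|_{\rm op}$.
\item $\dw(U,V):=\sup|\E h(U)-\E h(V)|$, the supremum being over $1$-Lipschitz $h$.
\item $p_k:=\pr(Y=k)$, $r_k:=p_{k-1}/p_k$ and $L:=\{Y\in\{k-1,k\}\}$.
\item $[X_\pm]_k:=\E(X_-\mid Y=k)+r_k\,\E(X_+\mid Y=k-1)$ for two random variables $X_+,X_-$.
\item $c_j:=\int_\R|\varphi_1^{(j)}|$. Thus $c_1=\sqrt{2/\pi}<0.8$ and $c_3=(2+8e^{-3/2})/\sqrt{2\pi}<1.6$.
\end{itemize}

\subsection{Road Map}

Sections \ref{sec:uni} and \ref{sec:multi} state the results and compare them with \cite{DT}. Section \ref{sec:ex} shows that two coefficients in the multivariate statement of \cite{DT} have to be changed. The whole proof of the main theorem, in every dimension, consists of Lemma \ref{lem} and Section \ref{ssec:proof}. Section \ref{ssec:four}, Section \ref{sec:close} and the appendix treat variants.

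\section{Main results: Univariate Case}\label{sec:uni}

\begin{thm}\label{th:uni}
Let $d=1$. Under Assumptions \ref{a1}--\ref{a4}, if $p_k,p_{k-1}>0$, then
\[
\dw\bigl((W\mid Y=k),Z\bigr)\le\frac{\widehat A_k}{\psi}+\frac{\widehat B_k}{\sqrt{2\pi}\,\psi}
+(1+r_k)\biggl(\frac{\widehat C_k}{2Q}+\frac{\widehat D_k}{4Q}+\frac{\widehat E_k}{2\lambda\psi}\biggr),
\]
where
\begin{gather*}
\widehat A_k=\bigl[|R_{1,\pm}|\bigr]_k,\qquad \widehat B_k=\bigl[|R_{2,\pm}|\bigr]_k,\qquad
\widehat C_k=\E\bigl((|W|+\E|Z|)(|R_{0,+}|+|R_{0,-}|)\mid L\bigr),\\
\widehat D_k=\E(|\Delta W|\mid L),\qquad \widehat E_k=\E(|\Delta W|^3\mid L).
\end{gather*}
\end{thm}

This contains \cite[Theorem 2.4]{DT}. The five error terms and the first three coefficients are the same. The last two coefficients are $\frac14$ and $\frac12$ here, against $\frac12$ and $\frac23$ there.

\section{Main results: Multivariate Case}\label{sec:multi}

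As in \cite{DT}, the matrix $\Psi$ is now absorbed into the error terms.

\begin{thm}\label{th:multi}
Let $d\ge1$. Under Assumptions \ref{a1}--\ref{a4}, if $p_k,p_{k-1}>0$, then
\begin{equation}\label{eq:multi}
\dw\bigl((W\mid Y=k),G\bigr)\le\widehat A_k+\frac\beta2\widehat B_k
+(1+r_k)\biggl(\frac{\widehat C_k}{2Q}+\frac{\widehat D_k}{4Q}+\frac{\beta^2}{2}\widehat E'_k\biggr),
\end{equation}
where
\begin{gather*}
\widehat A_k=\bigl[|\Psi^{-1}R_{1,\pm}|\bigr]_k,\qquad \widehat B_k=\bigl[\|\Psi^{-1}\Gamma_{2,\pm}\|_{\rm HS}\bigr]_k,\qquad \widehat D_k=\E(|\Delta W|\mid L),\\
\widehat C_k=\E\bigl((|W|+\sqrt{\tr\Sigma})(|R_{0,+}|+|R_{0,-}|)\mid L\bigr),\qquad
\widehat E'_k=\E\bigl(|(\lambda\Psi)^{-1}\Delta W|\,|\Delta W|^2\mid L\bigr).
\end{gather*}
The term $\frac{\beta^2}2\widehat E'_k$ may be replaced by $\beta^{3/2}\bigl(c_3\widehat E_k\widehat F_k/6\bigr)^{1/2}$, where
\[
\widehat E_k=\E\bigl(|(\lambda\Psi)^{-1}\Delta W|\,|\Delta W|^3\mid L\bigr),\qquad
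\widehat F_k=\bigl(\tr\Sigma+\E(|W|^2\mid L)\bigr)^{1/2}.
\]
\end{thm}

\begin{rem}[Comparison with the original]
The third-moment term in \cite[Theorem 3.1]{DT} is
\[
c_2\beta^2\widehat E'_k\bigl(1+|\log(c_2\beta^2\widehat E'_k/\widehat F_k)|\bigr),\qquad c_2=4/\sqrt{2\pi e}>\tfrac12,
\]
so \eqref{eq:multi} removes the logarithm. The fourth-moment term and the coefficient of $\widehat D_k$ are also smaller here. However, the first two terms of \eqref{eq:multi} are printed in \cite{DT} with an extra factor $1/(1+r_k)$, which their univariate theorem does not have. The next section shows that this factor cannot be kept in either term. The correction does not affect rates of convergence when $r_k$ is bounded.
\end{rem}

\section{Two examples}\label{sec:ex}

Let $Y$ be uniform on $\{\pm\frac12,\pm\frac32,\pm\frac52,\pm\frac72\}$. Obtain $Y'$ by adding a fair random sign, staying put if the step would leave this set. Independently, let $(\xi,\xi')$ be jointly normal with standard marginals and correlation $1-\eps$, where $0<\eps<1$. Take
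\[
d=1,\qquad k=\tfrac12,\qquad\lambda=\tfrac2{21},\qquad Q=\lambda\operatorname{Var}Y=\tfrac12,\qquad\psi=\eps/\lambda .
\]
Below, $W$ is a function of $(\xi,|Y|)$ with mean $0$ and variance $1$, and $W'$ is the same function of $(\xi',|Y'|)$. So all assumptions of \cite{DT} hold, $r_k=1$, and $R_{0,\pm}=0$ on $L$. The error terms are those of Theorem \ref{th:multi}.

\emph{The first term.} Let $m=1/\sqrt2$. Put $W=m+\xi$ if $|Y|<2$, and $W=-m$ otherwise. On $L$ we have $\Delta W=\xi'-\xi\sim N(0,2\eps)$, $R_{1,\pm}=-\psi m/2$ and $R_{2,\pm}=\psi\eps(\xi^2-1)/2$. Thus $\widehat A_k=m$, and all other terms in the bounds tend to $0$ with $\eps$. The distance equals $m$, so the coefficient of $\widehat A_k$ cannot be less than $1$.

\emph{The second term.} Put $W=0$ if $|Y|<2$, and $W=\sqrt2\,\xi$ otherwise. On $L$ we have $\Delta W=0$, $R_{1,\pm}=0$ and $R_{2,\pm}=-\psi$. Thus $\widehat B_k=2$ and the other terms vanish. The distance is $\sqrt{2/\pi}$, which exceeds $\widehat B_k/(2(1+r_k))=\frac12$. In this example Theorem \ref{th:uni} holds with equality.

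\section{Proofs of Main Results}

A $1$-Lipschitz function is a uniform limit of smooth $1$-Lipschitz functions. It is therefore enough to bound $|\E(h(W)\mid Y=k)|$ for $h\in C^1(\R^d)$ with $|\nabla h|\le1$ and $\E h(G)=0$. Fix such an $h$, and note that $|h(w)|\le\E|w-G|$.

For $f:\R^d\to\R^d$ with Jacobian matrix $Df$, the error of the trapezoidal rule is
\[
T_f(w,\delta):=f(w+\delta)-f(w)-\tfrac12\bigl(Df(w)+Df(w+\delta)\bigr)\delta .
\]

\begin{lem}\label{lem}
There is a $C^1$ map $f:\R^d\to\R^d$ such that, for all $w,\delta\in\R^d$ and all $d\times d$ matrices $A$,
\begin{enumerate}
\item[\rm(a)] $\la\Sigma,Df(w)\ra-\la w,f(w)\ra=h(w)$;
\item[\rm(b)] $|f(w)|\le1$ and $|\la A,Df(w)\ra|\le\E|A\Sigma^{-1/2}Z|$;
\item[\rm(c)] $|T_f(w,\delta)|\le|\Sigma^{-1/2}\delta|^2$.
\end{enumerate}
\end{lem}

For $d=1$ one has $|T_f(w,\delta)|\le\|f''\|_\infty\delta^2/4$, so the lemma asks less than the classical bounds on $f,f',f''$ that \cite{DT} and \cite{FLSW} quote without proof. A reader who grants those bounds and wants only Theorem \ref{th:uni} may go straight to Section \ref{ssec:proof}.

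\begin{proof}
For $0<s<1$ write $t=\sqrt{1-s^2}$, so that $(s/t)\,ds=-dt$. Define
\[
g_s(w):=\E\nabla h(sw+tG),\qquad f:=-\int_0^1g_s\,ds .
\]
With $a:=(s/t)\Sigma^{-1/2}\delta$ we have, for $x\in\R$,
\[
\gamma(x):=g_s(w+x\delta)=\int\nabla h(sw+t\Sigma^{1/2}z)\,\varphi_d(z-xa)\,dz .
\]
Differentiating the density gives $|\gamma^{(j)}|\le c_j|a|^j$ and $Dg_s(w)\delta=\E\bigl(\nabla h(sw+tG)\la Z,a\ra\bigr)$. Since $\int_0^1(s/t)\,ds=1$, dominated convergence shows that $f$ is $C^1$ and
\[
\la A,Df(w)\ra=-\int_0^1\frac st\,\E\bigl\la\nabla h(sw+tG),A\Sigma^{-1/2}Z\bigr\ra\,ds .
\]
This and $|g_s|\le1$ give (b). Taking $A=\Sigma$, we find that the left side of (a) is
\[
\int_0^1\E\Bigl\la\nabla h(sw+tG),\,w-\frac stG\Bigr\ra\,ds=\int_0^1\frac{d}{ds}\E h(sw+tG)\,ds=h(w).
\]
For (c), write the trapezoidal error in its two usual forms,
\[
T_{g_s}(w,\delta)=\int_0^1\gamma'(x)\,dx-\frac{\gamma'(0)+\gamma'(1)}2=-\frac12\int_0^1x(1-x)\gamma'''(x)\,dx .
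\]
The first has norm at most $2c_1|a|$, and the second at most $c_3|a|^3/12$. Put $\rho=|\Sigma^{-1/2}\delta|$, so that $|a|=\rho s/t$. Integrating in $s$, changing the variable to $t$ and using $s\le1$, we get
\begin{equation}\label{eq:min}
|T_f(w,\delta)|\le\int_0^\infty\min\Bigl(2c_1\rho,\ \frac{c_3\rho^3}{12t^2}\Bigr)dt=2\sqrt{\frac{c_1c_3}6}\,\rho^2\le\rho^2 .
\end{equation}
This proves (c).
\end{proof}

\subsection{Proof of Theorem \ref{th:uni} and of the bound \eqref{eq:multi}}\label{ssec:proof}

Define
\[
K_\pm(w,\delta):=\bigl\la(\lambda\Psi)^{-1}\delta,\ f(w)+\tfrac12Df(w)\delta\bigr\ra\mp\frac{h(w)}{2Q}.
\]
Adding the values at a downward step and at its reversal gives the identity
\begin{equation}\label{eq:id}
K_-(W,\Delta W)+K_+(W',-\Delta W)=\frac{h(W)-h(W')}{2Q}-\bigl\la(\lambda\Psi)^{-1}\Delta W,\ T_f(W,\Delta W)\bigr\ra .
\end{equation}
We integrate it over $B:=\{Y=k,\,Y'=k-1\}$ and divide by $p_k$. All terms are integrable, because $f$ and $Df$ are bounded and $\E|W|^2<\infty$. Swapping $(W,Y)$ and $(W',Y')$ turns $B$ into $B':=\{Y=k-1,\,Y'=k\}$.

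\emph{The left side.} By exchangeability, its integral is $\E\bigl(K_-(W,\Delta W)\1_B+K_+(W,\Delta W)\1_{B'}\bigr)$. By Assumptions \ref{a2}--\ref{a4} and Lemma \ref{lem}(a),
\[
\E\bigl(K_\pm(W,\Delta W)\1_{\Delta Y=\pm1}\mid W,Y\bigr)=\tfrac12h(W)\mp\tfrac12h(W)+\eta_\pm,
\]
where
\[
\eta_\pm:=-\la\Psi^{-1}R_{1,\pm},f(W)\ra+\tfrac12\la\Psi^{-1}\Gamma_{2,\pm},Df(W)\ra\mp\frac{h(W)R_{0,\pm}}{2Q}.
\]
So the left side yields exactly $\E(h(W)\mid Y=k)+[\eta_\pm]_k$.

\emph{The right side.} By Lemma \ref{lem}(c), its absolute value is at most
\[
S:=\frac{|\Delta W|}{2Q}+\beta^2\,|(\lambda\Psi)^{-1}\Delta W|\,|\Delta W|^2 .
\]
The swap does not change $S$, and $B,B'$ are disjoint subsets of $L$. Hence $\E(S\1_B)\le\frac12\E(S\1_L)$, and we conclude that
\begin{equation}\label{eq:final}
|\E(h(W)\mid Y=k)|\le\bigl[|\eta_\pm|\bigr]_k+\frac{1+r_k}2\,\E(S\mid L).
\end{equation}

The last term of \eqref{eq:final} equals the last two terms of the asserted bounds. The three summands of $\eta_\pm$ give the first three, by Lemma \ref{lem}(b) and $|h(w)|\le|w|+\E|G|$. For Theorem \ref{th:uni} we use here that $\E|AZ|=\sqrt{2/\pi}\,|A|$ when $d=1$. For \eqref{eq:multi} we use $\E|A\Sigma^{-1/2}Z|\le\beta\|A\|_{\rm HS}$ and $\E|G|\le\sqrt{\tr\Sigma}$. \qed

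\subsection{Proof of the fourth-moment variant in Theorem \ref{th:multi}}\label{ssec:four}

As in \cite{FK,Raic}, we stop the interpolation early. For $0<\eps<1$ put $s_\eps=\sqrt{1-\eps^2}$ and
\[
h_\eps(w):=\E h(s_\eps w+\eps G),\qquad f_\eps:=-\int_0^{s_\eps}g_s\,ds .
\]
Then $h_\eps$ is $1$-Lipschitz and $\E h_\eps(G)=0$. The proof of Lemma \ref{lem} gives (a) and (b) for $(h_\eps,f_\eps)$. The integral in \eqref{eq:min} now starts at $t=\eps$, so $|T_{f_\eps}(w,\delta)|\le c_3\beta^3|\delta|^3/(12\eps)$. Also, since $1-s_\eps\le\eps$,
\[
|h(w)-h_\eps(w)|\le\E|(1-s_\eps)w-\eps G|\le\eps\sqrt{|w|^2+\tr\Sigma},
\]
and therefore $\E(|h(W)-h_\eps(W)|\mid Y=k)\le\eps(1+r_k)\widehat F_k$. Applying Section \ref{ssec:proof} to $(h_\eps,f_\eps)$ gives \eqref{eq:multi} with $\frac{\beta^2}2\widehat E'_k$ replaced by
\[
\eps\widehat F_k+\frac{c_3\beta^3\widehat E_k}{24\,\eps}.
\]
This also holds for $\eps\ge1$, because $|h(w)|\le\sqrt{|w|^2+\tr\Sigma}$ shows that the distance is at most $(1+r_k)\widehat F_k$. The infimum over $\eps>0$ is $\beta^{3/2}(c_3\widehat E_k\widehat F_k/6)^{1/2}$. \qed

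\section{Closing remarks}\label{sec:close}

\subsection{Asymmetric drift}

Let $d=1$, and replace $\frac12$ in Assumption \ref{a3} by numbers $a_\pm$ with $a_++a_-=1$. This situation is handled in \cite{DT} by a change of variable, which we have not revisited, and in \cite{FLSW} by repeated comparison of levels. Here it is enough to replace $h/2$ in $K_\pm$ by
\[
u(w):=\tfrac12f'(w)-a_+wf(w)=a_+h(w)+(\tfrac12-a_+)f'(w).
\]
Up to the remainders, the means over downward and upward steps are again $h(W)$ and $0$. Put $b=|a_+|+|a_+-a_-|$. Then $|u(w)|\le b(|w|+\E|Z|)$, and $u$ is $b$-Lipschitz by the classical bound recalled in the appendix. So Theorem \ref{th:uni} holds with $\widehat C_k$ and $\widehat D_k$ multiplied by $2b$.

\subsection{No conditioning}

Let $(W,W')$ be exchangeable and square integrable, with $\E(\Delta W\mid W)=-\Lambda(W+R)$ and $\E(\Delta W\Delta W^T\mid W)=2\Lambda(\Sigma+\Gamma)$ for an invertible matrix $\Lambda$. Put $\Lambda$ in place of $\lambda\Psi$ in \eqref{eq:id}, delete the terms containing $Q$, and integrate over the whole space. This gives
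\[
\dw(W,G)\le\E|R|+\beta\,\E\|\Gamma\|_{\rm HS}+\tfrac12\E\bigl(|\Lambda^{-1}\Delta W|\,|\Sigma^{-1/2}\Delta W|^2\bigr).
\]
Thus Stein's third-moment bound \cite{Stein} holds in every dimension, alongside the fourth-moment bound of \cite{FK}. For sums of independent vectors with finite third moments, the rate $n^{-1/2}$ without a factor $\log n$ is due to Rai\v c \cite{Raic}.

\appendix
\section{The preliminary form of the univariate theorem}

Dey and Terlov first prove a version in which some remainders are averaged over all levels \cite[Theorem 2.1]{DT}. It also follows from \eqref{eq:id}, by their alternating sum. The last constant below is $\frac12$ where theirs is $\frac23$.

\begin{thm}
Let $d=1$. Under Assumptions \ref{a1}, \ref{a3} and \ref{a4}, if $p_k>0$, then
\begin{align*}
\dw\bigl((W\mid Y=k),Z\bigr)\le{}&\frac2\psi\Bigl(\E(|R_{1,-}|\mid Y=k)+\frac{\E|R_{1,+}-R_{1,-}|}{p_k}\Bigr)\\
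&+\frac{\sqrt{2/\pi}}\psi\Bigl(\E(|R_{2,-}|\mid Y=k)+\frac{\E|R_{2,+}-R_{2,-}|}{p_k}\Bigr)+\frac{\E|\Delta W|^3}{2\lambda\psi p_k}.
\end{align*}
\end{thm}

\begin{proof}
For the sake of the last constant we use a classical fact \cite[Lemma 2.4]{CGS}: if $h$ is $1$-Lipschitz and $\E h(Z)=0$, then the unique bounded solution of $f'(w)-wf(w)=h(w)$ satisfies $\|f''\|_\infty\le2$. It gives
\[
|T_f(w,\delta)|=\delta^2\Bigl|\int_0^1(\tfrac12-x)f''(w+x\delta)\,dx\Bigr|\le\frac{\delta^2}2 .
\]
Delete the terms containing $Q$ from $K_\pm$, $\eta_\pm$ and \eqref{eq:id}. Integrating over $\{Y=j,\,Y'=j-1\}$ as in Section \ref{ssec:proof} shows that
\[
e_j:=\E\bigl((\tfrac12h(W)+\eta_-)\1_{Y=j}+(\tfrac12h(W)+\eta_+)\1_{Y=j-1}\bigr)
\]
satisfies $|e_j|\le\E(|\Delta W|^3\1_{Y=j,\,\Delta Y=-1})/(2\lambda\psi)$. In the absolutely convergent sum $\sum_{i\ge0}(-1)^ie_{k-i}$, the terms in $h$ cancel on every level except $k$. By exchangeability, $\E(|\Delta W|^3\1_{\Delta Y=-1})\le\frac12\E|\Delta W|^3$. Therefore
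\[
\tfrac12|\E(h(W)\1_{Y=k})|\le\E(|\eta_-|\1_{Y=k})+\E|\eta_+-\eta_-|+\frac{\E|\Delta W|^3}{4\lambda\psi}.
\]
Multiply by $2/p_k$ and apply Lemma \ref{lem}(b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bar} A.~D. Barbour. Stein's method for diffusion approximations. \emph{Probab. Theory Related Fields} 84 (1990), 297--322.
\bibitem{Bolt} E. Bolthausen. The Berry--Esseen theorem for functionals of discrete Markov chains. \emph{Z. Wahrsch. Verw. Gebiete} 54 (1980), 59--73.
\bibitem{Bonis} T. Bonis. Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. \emph{Probab. Theory Related Fields} 178 (2020), 827--860.
\bibitem{CM} S. Chatterjee and E. Meckes. Multivariate normal approximation using exchangeable pairs. \emph{ALEA} 4 (2008), 257--283.
\bibitem{CGS} L.~H.~Y. Chen, L. Goldstein and Q.-M. Shao. \emph{Normal Approximation by Stein's Method}. Springer, 2011.
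\bibitem{DT} P.~S. Dey and G. Terlov. Stein's method for conditional central limit theorem. \emph{Ann. Probab.} 51 (2023). arXiv:2109.09274.
\bibitem{FK} X. Fang and Y. Koike. New error bounds in multivariate normal approximations via exchangeable pairs with applications to Wishart matrices and fourth moment theorems. \emph{Ann. Appl. Probab.} 32 (2022). arXiv:2004.02101.
\bibitem{FLSW} X. Fang, S.-H. Liu, Z. Su and X. Wang. Conditional central limit theorems for exponential random graphs. arXiv:2506.15159.
\bibitem{GMS} T. Gallou\"et, G. Mijoule and Y. Swan. Regularity of solutions of the Stein equation and rates in the multivariate central limit theorem. arXiv:1805.01720.
\bibitem{Got} F. G\"otze. On the rate of convergence in the multivariate CLT. \emph{Ann. Probab.} 19 (1991), 724--739.
\bibitem{Holst} L. Holst. Two conditional limit theorems with applications. \emph{Ann. Statist.} 7 (1979), 551--557.
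\bibitem{Raic} M. Rai\v c. A multivariate central limit theorem for Lipschitz and smooth test functions. arXiv:1812.08268.
\bibitem{RR} G. Reinert and A. R\"ollin. Multivariate normal approximation with Stein's method of exchangeable pairs under a general linearity condition. \emph{Ann. Probab.} 37 (2009), 2150--2173.
\bibitem{Stein} C. Stein. \emph{Approximate Computation of Expectations}. IMS Lecture Notes--Monograph Series 7, 1986.
\end{thebibliography}

\end{document}
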